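\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Variational problems without flows]{Variational problems for the complex Monge--Amp\`ere operator, without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

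\begin{document}

\begin{abstract}
We give short elliptic proofs of the existence theorems of Chu--Liu--McCleerey--Zhang for the Dirichlet problem $\MA(u)=\psi^n(z,u)$ on strongly pseudoconvex K\"ahler manifolds. Both the minimization and the mountain pass take place in a compact convex set of $C^{1,1}$ functions. The superlinear theorem needs a correction: the permitted rate of exponential growth must depend on $\psi$. We give a counterexample to the original statement in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Omega^n,\omega)$ be a connected, strongly pseudoconvex K\"ahler manifold (Definition~\ref{def}), and write $\MA(u)=(\ddbar u)^n/\omega^n$. We look for non-zero plurisubharmonic solutions of
\begin{equation}\label{main}
\begin{cases}
\MA(u)=\psi^n(z,u) &\text{in }\Omega,\\
u=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
Throughout, $\psi(z,x)$ is positive for $x<0$ and has finite $C^{1,1}$ norm on $\Ob\times[-m,0]$ for every $m$. (These are also the norms used in \cite[Theorem 2.7]{CLMZ26}.) With $\Psi(z,x)=\int_x^0\psi^n(z,s)\,ds$, problem \eqref{main} is the Euler--Lagrange equation of
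\[
J(u)=E(u)-\int_\Omega\Psi(z,u)\,\omega^n,\qquad E(u)=\frac1{n+1}\int_\Omega(-u)\MA(u)\,\omega^n,
\]
on the space $\cH(\Omega)=\{u\in\PSH(\Omega)\cap C^2(\Omega)\cap C^0(\Ob): u|_{\p\Omega}=0\}$.

If $\psi$ is not increasing in $x$, solvability depends on how $\psi/|x|$ compares with the \textbf{first eigenvalue} $\lambda_1$. This is the positive number for which \eqref{main} has a non-zero solution with $\psi=\lambda_1|x|$. It was constructed by Badiane--Zeriahi \cite{BZ23}, after Lions \cite{Lio85}, and on manifolds by Chu--Liu--McCleerey \cite{CLM26}. Recently Chu--Liu--McCleerey--Zhang \cite{CLMZ26} carried over to \eqref{main} the existence theory of Chou--Wang \cite{CW01} for real Hessian equations. Their proofs rest on a priori estimates for a family of parabolic Monge--Amp\`ere equations. Our aim is to show that no such equation is needed.

The first result is \cite[Theorem 1.1]{CLMZ26}.

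\begin{theorem}[Sublinear growth]\label{sub}
Suppose that
\begin{equation}\label{subcond}
\liminf_{x\to0^-}\ \min_{z\in\Ob}\frac{\psi(z,x)}{|x|}>\lambda_1>\limsup_{x\to-\infty}\ \max_{z\in\Ob}\frac{\psi(z,x)}{|x|}.
\end{equation}
Then \eqref{main} has a non-zero solution $u\in C^{1,1}(\Ob)\cap\cH(\Omega)$ which minimizes $J$ over $\cH(\Omega)$. It lies in $C^{3,\alpha}(\Omega)$ for all $\alpha<1$, and in $C^\infty(\Omega)$ if $\psi$ is smooth for $x<0$.
\end{theorem}

In \cite{CLMZ26} the conclusion $u\in C^\infty(\Omega)$ is stated without assuming $\psi$ smooth. That assumption is necessary, as one sees by taking $\psi$ positive and independent of $x$.

Our proof uses the map $T$ defined by $\MA(Tu)=\psi^n(z,u)$ and $Tu|_{\p\Omega}=0$, and two observations about it. First, since $E$ is convex, $J$ decreases as one moves from $u$ towards $Tu$, unless $u=Tu$. Second, the first and second derivatives of $Tu$ are bounded in $L^\infty$ by the $L^{n+1}$ norms of those of $u$. Because $u$ is subharmonic, these norms grow only like the power $\frac n{n+1}$ of the $L^\infty$ norms. So $T$ sends the relevant part of a large compact convex set $\cK\subset C^{1,1}(\Ob)$ back into $\cK$, and a minimizer of $J$ on $\cK$ is a solution.

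The same set $\cK$ supports a mountain-pass argument.

\begin{theorem}[Superlinear growth]\label{super}
Suppose that, for some $0<\theta<1$ and $M>0$,
\begin{gather}
\limsup_{x\to0^-}\ \max_{z\in\Ob}\frac{\psi(z,x)}{|x|}<\lambda_1,\label{small}\\
\Psi(z,x)\le\frac{1-\theta}{n+1}|x|\,\psi^n(z,x)\quad\text{for } x\le-M,\ z\in\Ob.\label{AR}
\end{gather}
There is a constant $\sigma_0>0$, depending only on $(\Omega,\omega)$, $\theta$, $M$ and the restriction of $\psi$ to $\Ob\times[-M,0]$, with the following property. If
\begin{equation}\label{growth}
\psi^n(z,x)\le Ae^{\sigma|x|^{1+\frac1n}}\quad\text{on }\Ob\times(-\infty,0]
\end{equation}
for some $A>0$ and $0<\sigma<\sigma_0$, then \eqref{main} has a non-zero solution, with the regularity stated in Theorem~\ref{sub}.
\end{theorem}

Condition \eqref{AR} is that of Ambrosetti--Rabinowitz \cite{AR73}. Condition \eqref{growth} holds for every $\sigma>0$ if $\psi$ grows polynomially, or like $e^{|x|^q}$ with $q<1+\frac1n$.

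Theorem~\ref{super} is \cite[Theorem 1.2]{CLMZ26}, except that the bound there is $\sigma<2n$. We do not prove that version, because it is false.

\begin{theorem}[Counterexample]\label{counter}
Let $n\ge1$, let $\BB\subset\mathbb C^n$ be the unit ball, and let $\omega=\ddbar|z|^2$. There is a function $\psi=\psi(x)$ satisfying \eqref{small}, \eqref{AR} and $\lim_{x\to-\infty}\psi^n(x)e^{-|x|^{1+1/n}}=0$, for which \eqref{main} has no non-zero plurisubharmonic solution in $C^{1,1}(\overline\BB)$.
\end{theorem}

Here $\sigma=1<2n$. In fact no threshold independent of $\psi$ is possible. Replacing $\psi(z,x)$ by $k\psi(z,x/k)$ multiplies the solutions by $k$, preserves the other hypotheses, and divides $\sigma$ by $k^{1+1/n}$. The gap is in Step~6 of \cite[Section 5]{CLMZ26}, where the Moser--Trudinger inequality is applied to $e^{\sigma|u|^{1+1/n}}$ knowing only that $E(u)\le K$. This requires $\sigma K^{1/n}$ to lie below the Moser--Trudinger exponent, and our condition $\sigma<\sigma_0$ has exactly this form.

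Compared with \cite{CLMZ26}, we need no parabolic estimates or compatibility conditions, no truncation or regularization of $\psi$, and no selection of good times. Nor do we quote any estimate for right-hand sides that depend on the solution.

Several ideas are borrowed. The descent direction $Tu-u$ and its invariant sets are familiar from semilinear and $p$-Laplace equations \cite{LS01,BL04}. Moameni \cite{Moa17} formulated the principle that a critical point relative to a convex set is a true one when the solution operator maps it into that set. Iterates of $T$ appear in \cite{AK20,CLM26}. We differentiate the equation along holomorphic flows and argue at the boundary as in \cite{BT76,CKNS85}, and we use auxiliary Monge--Amp\`ere equations as barriers in the spirit of \cite{GPT23}. For $n=1$, non-existence at critical growth goes back to de Figueiredo--Ruf \cite{dFR95}. Our example combines Li's Pohozaev identity \cite{Li16} with the volume estimate of \cite{ACKPZ09}.

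Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:T} contains the estimates for $T$. Theorems~\ref{sub} and~\ref{super} are proved in Sections~\ref{sec:sub} and~\ref{sec:super}. Theorem~\ref{counter}, which is independent of them, is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $\Ob$ be a compact connected complex manifold with smooth boundary, and let $\omega$ be a K\"ahler form, smooth up to the boundary.

\begin{definition}\label{def}
$\Omega$ is \emph{strongly pseudoconvex} if some $\rho\in C^\infty(\Ob)$ satisfies $\rho<0$ in $\Omega$, $\rho=0$ and $d\rho\ne0$ on $\p\Omega$, and (after rescaling) $\ddbar\rho\ge\omega$.
\end{definition}

Such a manifold can be realized as a smoothly bounded, relatively compact domain in a Stein manifold $X$; see \cite{Heu86,Cat88,HN05}.

Unless a measure is shown, integrals and the norms $\|\cdot\|_p$ are taken over $\Omega$ with respect to $\omega^n$. We put $\Delta u=\ddbar u\wedge\omega^{n-1}/\omega^n$, which is a positive constant multiple of the Riemannian Laplacian, and we work in the convex cone
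\[
\cP=\{u\in\PSH(\Omega)\cap C^{1,1}(\Ob):u|_{\p\Omega}=0\}.
\]
A non-zero element of $\cP$ is negative in $\Omega$. Besides linear elliptic theory, we use the following known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Comparison principle; \cite{BT76}, \cite[Proposition 1.5]{GGZ23}.)} Let $U\subset\Omega$ be open, and let $u,v\in\PSH(U)\cap C^0(\overline U)$ with $u\ge v$ on $\p U$. Then $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$. If $\MA(u)\le\MA(v)$, then $u\ge v$.

\item[(ii)] \textup{(Dirichlet problem; \cite{Kol98}, \cite[Theorem A, Proposition 1.8]{GGZ23}.)} For bounded $g\ge0$ there is a unique $S(g)\in\PSH(\Omega)\cap C^0(\Ob)$ with $\MA(S(g))=g^n$ and zero boundary values. One has $|S(g)-S(h)|\le\|g-h\|_\infty|\rho|$, and
\begin{equation}\label{Kol}
\|S(g)\|_\infty\le C_p\|g\|_p\qquad\text{for every }p>n.
\end{equation}
If $g$ is smooth and positive on $\Ob$, then $S(g)\in C^\infty(\Ob)$ \textup{\cite{CKNS85,GL10}}.

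\item[(iii)] \textup{(\cite[Lemma 1.9]{GGZ23}.)} There are $\beta,C>0$ such that $\int e^{-\beta S(g)}\le C$ whenever $\int g^n\le1$.

\item[(iv)] \textup{(Rayleigh quotient; \cite{BZ23}, \cite[Theorems 1.1, 1.2]{CLM26}.)} Put $I(u)=\frac1{n+1}\int|u|^{n+1}$. Then $E\ge\lambda_1^nI$ on $\cP$, with equality at the first eigenfunction $u_1\in\cP\setminus\{0\}$.

\item[(v)] \textup{(\cite{DZZ11}.)} If $u$ is plurisubharmonic and $C^{1,1}$, and $\MA(u)$ is positive and $C^\alpha$ with $0<\alpha<1$, then $u$ is locally $C^{2,\alpha}$.
\end{enumerate}
\end{theorem}

By (v) and Schauder theory, every non-zero solution $u\in\cP$ of \eqref{main} has the regularity claimed in Theorems~\ref{sub} and~\ref{super}. So it is enough to find solutions in $\cP$.

We recall two standard properties of the energy.

\begin{lemma}\label{energy}
The functional $E$ is convex on $\cP$, and for $u,v\in\cP$,
\[
D(u,v):=E(u)-E(v)-\int(v-u)\MA(v)=E(u)+nE(v)-\int(-u)\MA(v)\ \ge\ 0 .
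\]
If $D(u,v)=0$ and $\MA(v)>0$ almost everywhere, then $u=v$. Moreover, if $|\nabla u|,|\nabla v|\le M_1$, then $|E(u)-E(v)|\le CM_1^n\|u-v\|_\infty$.
\end{lemma}

\begin{proof}
Let $u_t=u+t(v-u)$ and $e(t)=E(u_t)$. Integration by parts gives
\[
e'(t)=\int(u-v)\MA(u_t),\qquad e''(t)=n\int_\Omega\sqrt{-1}\,\p(v-u)\wedge\bar\p(v-u)\wedge(\ddbar u_t)^{n-1}\ge0 .
\]
These identities hold for all smooth functions vanishing on $\p\Omega$, and they pass to $\cP$ by approximation in $W^{2,p}$ with $p$ large. Now $D(u,v)=\int_0^1te''(t)\,dt$ and $\ddbar u_t\ge t\ddbar v$, which proves the claims about $D$. If the gradients are at most $M_1$, then $u_t>CM_1\rho$ in $\Omega$, so $\int\MA(u_t)\le CM_1^n$ by the comparison principle. This bounds $e'$.
\end{proof}

The Moser--Trudinger inequality \cite{BB22,DNGL21} is needed only in Section~\ref{sec:super}. On a manifold it follows from (iii) by a known comparison argument, cf.\ \cite{DNGL21,GPT23}.

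\begin{proposition}\label{MT}
There are $\gamma,C>0$ such that $\int\exp\big(\gamma|u|^{1+\frac1n}E(u)^{-\frac1n}\big)\le C$ for all non-zero $u\in\cP$.
\end{proposition}

\begin{proof}
Scale $u$ so that $\int(-u)\MA(u)=1$. Solve $\MA(\phi)=(-u)\MA(u)$ with zero boundary values, and let $w=-2(-\phi)^{\frac n{n+1}}$. Then $w$ is plurisubharmonic, and
\[
\MA(w)\ge\Big(\frac{2n}{n+1}\Big)^n(-\phi)^{-\frac n{n+1}}\MA(\phi)\ge\frac{u}{w}\,\MA(u).
\]
So $\MA(w)\ge\MA(u)$ on $\{u<w\}$, and this set is empty by the comparison principle. Hence $|u|^{1+\frac1n}\le4|\phi|$, and (iii) applies.
\end{proof}

\section{The solution operator}\label{sec:T}

For $u\in\cP$ define $Tu=S(\psi(\cdot,u))$. The solutions of \eqref{main} in $\cP$ are the fixed points of $T$. This section proves the following estimates, whose constants may also depend on $\psi$ and $(\Omega,\omega)$.

\begin{theorem}\label{Test}
$T$ maps $\cP$ to $\cP$. If $\|u\|_\infty\le M_0$, then
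\[
\|\nabla Tu\|_\infty\le\tfrac12\|\nabla u\|_\infty+A_1(M_0).
\]
If in addition $\|\nabla u\|_\infty\le M_1$ and $|J(u)|\ge c>0$, then
\[
\|\nabla^2Tu\|_\infty\le\tfrac12\|\nabla^2u\|_\infty+A_2(M_0,M_1,c).
\]
\end{theorem}

\subsection{The linearized operator}
Let $g$ be smooth and positive on $\Ob$, and let $v=S(g)$. The linearization of $\MA^{1/n}$ at $v$ is $\cL w=\frac gn\,v^{i\bar j}w_{i\bar j}$. By the arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
\cL w\ge\MA(w)^{1/n}\qquad\text{for smooth plurisubharmonic }w.
\end{equation}
We call a real vector field $\xi$ \emph{holomorphic} if $\xi=Z+\bar Z$ for a holomorphic $(1,0)$-field $Z$.

\begin{lemma}\label{lin}
\leavevmode
\begin{enumerate}
\item[(a)] If $w\in C^2(\Ob)$, $0\le h\in C^0(\Ob)$ and $\cL w\ge-h$, then $\max_{\Ob}w\le\max_{\p\Omega}w+C\|h\|_{n+1}$.
\item[(b)] If $\xi$ is holomorphic on an open set, then on that set
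\[
|\cL(\xi v)|\le C_\xi(g+|\nabla g|),\qquad\cL(\xi\xi v)\ge-C_\xi(g+|\nabla g|+|\nabla^2g|).
\]
\end{enumerate}
Here $C$ depends only on $(\Omega,\omega)$, and $C_\xi$ depends also on bounds for $\xi$ and its derivatives.
\end{lemma}

\begin{proof}
(a) We may assume that $h$ is smooth and positive. Then $\cL(w+S(h))\ge0$ by \eqref{amgm}. Apply the maximum principle and \eqref{Kol}.

(b) The local flow $\Phi_t$ of $\xi$ consists of biholomorphisms. Writing $\Phi_t^*\omega^n=a_t^n\omega^n$, we therefore have
\[
\MA(v\circ\Phi_t)^{1/n}=a_t\cdot(g\circ\Phi_t).
\]
Differentiate once and twice at $t=0$. Since $\det^{1/n}$ is concave, this gives $\cL(\xi v)=\xi g+\dot a_0g$ and $\cL(\xi\xi v)\ge\xi\xi g+2\dot a_0\,\xi g+\ddot a_0g$.
\end{proof}

\subsection{Gradient and Hessian estimates}

\begin{proposition}\label{Sest}
Let $0\le g\in C^{1,1}(\Ob)$ with $\|g\|_{C^1}\le\Lambda$ and $\max g\ge\eta>0$. Then $v=S(g)$ lies in $\cP$, and
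\[
\|\nabla v\|_\infty\le C\big(\|g\|_\infty+\|\nabla g\|_{n+1}\big),\qquad\|\nabla^2v\|_\infty\le C\|\nabla^2g\|_{n+1}+C'.
\]
Here $C$ depends only on $(\Omega,\omega)$, and $C'$ depends also on $\Lambda$ and $\eta$.
\end{proposition}

\begin{proof}
Approximating $g$ in $W^{2,p}$ with $p>2n$, we may assume that $g$ is smooth and positive.

\smallskip
\noindent\textbf{Step 1.} Reduction to the boundary.

By Cartan's Theorem A, finitely many holomorphic vector fields on $X$ span the tangent space at every point of $\Ob$. So each unit tangent vector is a value of some $\xi$ in a fixed bounded subset of their span. Since $\|g\|_\infty\rho\le v\le0$, we have $|\nabla v|\le C\|g\|_\infty$ on $\p\Omega$. Lemma~\ref{lin}, applied to $w=\xi v$, now gives the gradient estimate.

Next take $w=\xi\xi v=\nabla^2v(\xi,\xi)+(\nabla_\xi\xi)v$. The lemma bounds the eigenvalues of $\nabla^2v$ from above, and their sum is non-negative. Hence
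\[
\|\nabla^2v\|_\infty\le C\|\nabla^2g\|_{n+1}+C\max_{\p\Omega}|\nabla^2v|+C'.
\]

It remains to bound the Hessian at a point $z_0\in\p\Omega$. Take holomorphic coordinates on a ball $U$ of uniform size centered at $z_0$, with $T_{z_0}\p\Omega=\{\operatorname{Re}z_n=0\}$. Let $\nu=\p/\p(\operatorname{Re}z_n)$, and write $v''$ for the real coordinate Hessian at $z_0$.

\smallskip
\noindent\textbf{Step 2.} Tangential derivatives.

On $\p\Omega$ we have $dv=\kappa\,d\rho$ with $\kappa\le C'$. We claim that $\kappa\ge1/C'$. Since $\Delta v\ge g$, the function $v$ lies below the solution of $\Delta h=g$, $h|_{\p\Omega}=0$. The map $g\mapsto h$ is continuous from $C^0(\Ob)$ to $C^1(\Ob)$. The non-negative functions with Lipschitz norm at most $\Lambda$ and maximum at least $\eta$ form a compact subset of $C^0(\Ob)$. The claim therefore follows from the Hopf lemma.

As $v$ vanishes on $\p\Omega$, we have $v''=\kappa\rho''$ on $T_{z_0}\p\Omega$. So the tangential second derivatives are bounded, and $(v_{i\bar j})_{i,j<n}\ge1/C'$ at $z_0$.

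\smallskip
\noindent\textbf{Step 3.} Mixed derivatives.

Let $\tau$ be a constant unit vector field tangent to $\p\Omega$ at $z_0$. Then $\tau\rho=\operatorname{Re}\ell(z)+O(|z|^2)$ for some complex linear form $\ell$. Take a constant $(1,0)$-field $Y$ with $Y\rho(z_0)=\frac12$. The field $\xi=\tau-\ell Y-\overline{\ell Y}$ is holomorphic, equals $\tau$ at $z_0$, and satisfies $\xi\rho=O(|z|^2)$.

On $U\cap\p\Omega$ we have $\xi v=\kappa\,\xi\rho$. Together with the gradient estimate, this gives $|\xi v|\le C'|z|^2$ on $\p(U\cap\Omega)$. Inside, $|\cL(\xi v)|\le C'$. For a fixed large $K$, the function $b=|z|^2-K\rho$ satisfies $b\ge|z|^2$ and, by \eqref{amgm}, $\cL b\le-1$. So $|\xi v|\le C'b$ in $U\cap\Omega$ by the maximum principle. Both sides vanish at $z_0$. Hence $|\nu\xi v(z_0)|\le C'$, and so $|v''(\nu,\tau)|\le C'$.

\smallskip
\noindent\textbf{Step 4.} The normal derivative.

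At $z_0$, all entries of $(v_{i\bar j})$ except $v_{n\bar n}$ are now bounded, and so is the determinant. The cofactor of $v_{n\bar n}$ is at least $1/C'$ by Step~2. Thus $0<v_{n\bar n}\le C'$. Since $4v_{n\bar n}-v''(\nu,\nu)$ is a tangential second derivative, $v''(\nu,\nu)$ is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Test}]
Let $g=\psi(\cdot,u)\in C^{1,1}(\Ob)$. Then $Tu\in\cP$ by Proposition~\ref{Sest} (if $g\equiv0$, then $Tu=0$). With $C=C(M_0)$,
\[
g\le C,\qquad|\nabla g|\le C(1+|\nabla u|),\qquad|\nabla^2g|\le C(1+|\nabla u|^2+|\nabla^2u|).
\]
We have $\Delta u\ge0$, and $\int\Delta u\le C\|\nabla u\|_\infty$ by the divergence theorem. Integration by parts and the Calder\'on--Zygmund inequality give, respectively,
\begin{align*}
\int|\nabla u|^{n+1}&\le C\|\nabla u\|_\infty^{n-1}\int(-u)\Delta u\le CM_0\|\nabla u\|_\infty^n,\\
\int|\nabla^2u|^{n+1}&\le C\int(\Delta u)^{n+1}\le CM_1\|\nabla^2u\|_\infty^n.
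\end{align*}
So $\|\nabla g\|_{n+1}\le C(1+\|\nabla u\|_\infty^{n/(n+1)})$ and $\|\nabla^2g\|_{n+1}\le C(M_0,M_1)(1+\|\nabla^2u\|_\infty^{n/(n+1)})$.

Both estimates now follow from Proposition~\ref{Sest} and Young's inequality, once $\max g$ is bounded from below for the second one. By Lemma~\ref{energy}, $c\le|J(u)|\le C_1\|u\|_\infty$ with $C_1=C_1(M_0,M_1)$. So $u$ takes the value $-c/C_1$, and $\max g\ge\min_z\psi(z,-c/C_1)>0$.
\end{proof}

\subsection{Descent in a compact convex set}
Define
\[
\cK=\cK(M_0,M_1,M_2)=\{u\in\cP:\|u\|_\infty\le M_0,\ \|\nabla u\|_\infty\le M_1,\ \|\nabla^2u\|_\infty\le M_2\}.
\]
This set is convex, and it is compact in the uniform topology. Call it \emph{$c$-admissible} if $M_1\ge2A_1(M_0)$ and $M_2\ge2A_2(M_0,M_1,c)$. In that case Theorem~\ref{Test} shows that
\begin{equation}\label{trap}
u\in\cK,\quad|J(u)|\ge c,\quad\|Tu\|_\infty\le M_0\qquad\Longrightarrow\qquad Tu\in\cK .
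\end{equation}
Put $D(u)=D(u,Tu)\ge0$ and $u_\tau=u+\tau(Tu-u)$. The map $T$ is continuous on $\cK$ by Theorem~\ref{known}(ii), and its values there have uniformly bounded gradients. Hence $E$, $J$ and $D$ are continuous on $\cK$, by Lemma~\ref{energy}.

\begin{lemma}\label{descent}
If $u\in\cP$ and $\|u\|_\infty,\|Tu\|_\infty\le M_0$, then
\[
J(u_\tau)\le J(u)-\tau D(u)+C(M_0)\tau^2\qquad\text{for }0\le\tau\le1.
\]
If $u\ne0$ and $D(u)=0$, then $u=Tu$.
\end{lemma}

\begin{proof}
Let $v=Tu$. By convexity, $E(u_\tau)\le E(u)+\tau(E(v)-E(u))$. Since $\p_x\Psi(z,u)=-\MA(v)$, Taylor's formula gives
\[
-\int\Psi(z,u_\tau)\le-\int\Psi(z,u)+\tau\int(v-u)\MA(v)+C\tau^2 .
\]
Adding these proves the inequality. If $u\ne0$, then $\MA(v)=\psi^n(z,u)>0$ in $\Omega$, and Lemma~\ref{energy} applies.
\end{proof}

\section{The sublinear case}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{sub}]
By the second inequality in \eqref{subcond}, there are $\lambda<\lambda_1$ and $K$ such that $\psi\le K(1+|x|)$ and $\Psi\le K+\frac{\lambda^n}{n+1}|x|^{n+1}$. Thus $J\ge(\lambda_1^n-\lambda^n)I-C$ on $\cP$, and $\|u\|_{n+1}$ is bounded on $\{J\le0\}$. By \eqref{Kol} there is a constant $M_0^*$ such that
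\[
u\in\cP,\quad J(u)\le0\qquad\Longrightarrow\qquad\|Tu\|_\infty\le M_0^*.
\]
By the first inequality in \eqref{subcond}, $c:=-J(tu_1)$ is positive for some small $t>0$.

Let $w\in\cP$ be any function with $J(w)\le-c$. Choose a $c$-admissible set $\cK\ni w$ with $M_0\ge M_0^*$, and let $u$ minimize $J$ on $\cK$. Then $J(u)\le J(w)\le-c$, so $Tu\in\cK$ by \eqref{trap}. Hence $u_\tau\in\cK$ for $0\le\tau\le1$. Minimality and Lemma~\ref{descent} force $D(u)=0$, so $u=Tu$ is a non-zero solution.

Since $u=Tu$, we have $\|u\|_\infty\le M_0^*$. Theorem~\ref{Test} then places $u$ in
\[
\cK^*=\cK(M_0^*,M_1^*,M_2^*),\qquad M_1^*=2A_1(M_0^*),\quad M_2^*=2A_2(M_0^*,M_1^*,c).
\]
This set does not depend on $w$, so $\min_{\cK^*}J=\inf_\cP J$. It is $c$-admissible, so the previous paragraph shows that a minimizer on $\cK^*$ is a non-zero solution.

It remains to check that $\inf_\cP J\le J(w)$ for each $w\in\cH(\Omega)$. Let $f=\MA(w)^{1/n}$ and $\e>0$. Choose $g\in C_c^\infty(\Omega)$ with $0\le g\le f$, and with $g\ge f-\e$ on the compact set $\{w\le-\e\}$. Let $v=S(g)\in\cP$. The comparison principle, applied on $\Omega$ and on $\{w<-\e\}$, gives
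\[
w\le v\le w+\e-\e\rho\qquad\text{in }\Omega.
\]
Since $|v|\le|w|$ and $g\le f$, we have $E(v)\le E(w)$. Therefore $J(v)\le J(w)+O(\e)$.
\end{proof}

\section{The superlinear case}\label{sec:super}

\begin{proof}[Proof of Theorem \ref{super}]
Let $\mu=\frac{n+1}{1-\theta}>n+1$. Integrating \eqref{AR} gives $\Psi(z,x)\ge\Psi(z,-M)(|x|/M)^\mu$ for $x\le-M$. So we can fix a large multiple $w$ of $\rho$ with $J(w)\le0$ and $\|w\|_\infty\ge M$. Put $B=E(w)$. On the segment $[0,w]$ we have $J\le E\le B$.

\smallskip
\noindent\textbf{Step 1.} There are constants $K_1,K_2>0$ such that
\begin{equation}\label{key}
E(Tu)\le K_1D(u)+K_2\qquad\text{for all }u\in\cP\text{ with }J(u)\le B.
\end{equation}

Let $v=Tu$ and $P=\int(-u)\MA(v)=\int|u|\,\psi^n(z,u)$. By \eqref{AR},
\[
E(u)\le B+\int\Psi(z,u)\le\frac P\mu+C,\qquad C=B+\int\Psi(z,-M).
\]
Since $\mu>n+1$, we can fix $t>1$ with $\delta:=t-1-(t^{n+1}-1)/\mu>0$. By Lemma~\ref{energy},
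\[
D(u)\ge D(u,v)-D(tu,v)=(t-1)P-(t^{n+1}-1)E(u)\ge\delta P-(t^{n+1}-1)C .
\]
Together with $nE(v)\le D(u)+P$, this proves \eqref{key}.

\smallskip
\noindent\textbf{Step 2.} Choice of $\sigma_0$ and $\cK$.

With $\gamma$ as in Proposition~\ref{MT}, set
\[
H=E+2K_1J,\qquad R=K_2+(2K_1+1)B,\qquad\sigma_0=\gamma R^{-1/n}.
\]
These constants depend only on the data listed in the theorem, and $H\le R$ on $[0,w]$.

Assume \eqref{growth} with $\sigma<\sigma_0$, and let $p=\sigma_0/\sigma>1$. If $E(u)\le R$, then Proposition~\ref{MT} bounds $\int\psi^{np}(z,u)$. By \eqref{Kol} we can therefore fix $M_0\ge\|w\|_\infty$ such that
\begin{equation}\label{C0}
u\in\cP,\quad E(u)\le R\qquad\Longrightarrow\qquad\|Tu\|_\infty\le M_0 .
\end{equation}
Next fix $M_1\ge\max\{2A_1(M_0),\|\nabla w\|_\infty\}$. By \eqref{small} there are $\lambda<\lambda_1$ and $0<r<M$ such that $\psi\le\lambda|x|$ for $-r\le x\le0$. If $\|u\|_\infty=r$ and $\|\nabla u\|_\infty\le M_1$, then $|u|\ge r/2$ on a ball of radius $r/(2M_1)$. So there is a constant $c>0$ such that, for all such $u\in\cP$,
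\begin{equation}\label{ridge}
J(u)\ge(\lambda_1^n-\lambda^n)I(u)\ge2c .
\end{equation}
Finally, fix $M_2$ so that $\cK=\cK(M_0,M_1,M_2)$ is $c$-admissible and contains $w$.

\smallskip
\noindent\textbf{Step 3.} The deformation.

Consider the compact sets
\[
\mathcal Y=\{u\in\cK:J(u)\le B,\ H(u)\le R\},\qquad\mathcal Z=\{u\in\mathcal Y:J(u)\ge c\}.
\]
The set $\mathcal Y$ contains $[0,w]$. On $\mathcal Z$ we have $E\le H\le R$, so $T(\mathcal Z)\subset\cK$ by \eqref{C0} and \eqref{trap}. Since $0\notin\mathcal Z$, it suffices to find a fixed point of $T$ in $\mathcal Z$.

Suppose there is none. By Lemma~\ref{descent} and compactness, $D\ge d>0$ on $\mathcal Z$, and there is $\tau_0\in(0,1]$ such that
\[
J(u_\tau)\le J(u)-\tfrac\tau2D(u)\qquad\text{for }u\in\mathcal Z,\ 0\le\tau\le\tau_0 .
\]
For such $u$ and $\tau$, the convexity of $E$ and \eqref{key} give
\begin{align*}
H(u_\tau)&\le(1-\tau)E(u)+\tau\big(K_1D(u)+K_2\big)+2K_1J(u)-\tau K_1D(u)\\
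&=(1-\tau)H(u)+\tau\big(K_2+2K_1J(u)\big)\le R .
\end{align*}
Hence $u_\tau\in\mathcal Y$. We can therefore define a continuous map $G:\mathcal Y\to\mathcal Y$ by
\[
G(u)=u_{\tau(u)},\qquad\tau(u)=\tau_0\min\big\{1,(J(u)/c-1)_+\big\}.
\]
It fixes $0$ and $w$, and it never increases $J$. Where $J\ge2c$, it lowers $J$ by at least $\tau_0d/2$. So for large $N$ we have $J\circ G^N<2c$ on all of $\mathcal Y$.

But $s\mapsto G^N(sw)$ is a path in $\cK$ from $0$ to $w$. It meets the set $\{\|u\|_\infty=r\}$, where $J\ge2c$ by \eqref{ridge}. This is a contradiction.
\end{proof}

\appendix

\section{A counterexample at critical growth}\label{app}

We prove Theorem~\ref{counter}. Set
\[
q=1+\tfrac1n,\qquad b=(n+1)^2,\qquad N=b^{n+1},\qquad F(s)=s^Ne^{s^q-bs},\qquad\psi^n(x)=\e F'(|x|),
\]
where $\e>0$ will be small. The function $sF'/F=N+qs^q-bs$ is positive on $[0,\infty)$, because $bs>s^q$ only when $s<b^n$. It tends to infinity, so \eqref{AR} holds. With $s=|x|$, the function $\psi$ is $s^{(N-1)/n}$ times a smooth positive function of $(s,s^q)$, and $(N-1)/n\ge2$. So $\psi$ satisfies our standing assumptions and \eqref{small}. Finally, $F'(s)e^{-s^q}\to0$ as $s\to\infty$.

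In this appendix $dd^c=\frac{\sqrt{-1}}{2\pi}\p\bar\p$, so that $dV=(dd^c|z|^2)^n$ is a probability measure on $\BB$. Suppose that $u\in\cP$ is a non-zero solution of \eqref{main}. Define $m>0$ by
\[
m^n=\int_\BB(dd^cu)^n=\e\int_\BB F'(-u)\,dV .
\]
In this normalization, the volume estimate of \cite[Theorem A, Corollary 4.2]{ACKPZ09} reads
\begin{equation}\label{vol}
V(\{u\le-mt\})\le C_n(1+t)^{n-1}e^{-nt}\qquad\text{for }t>0.
\end{equation}
It is valid for any bounded plurisubharmonic function on $\BB$ with zero boundary values and mass $m^n$. We also need the following form of the Pohozaev identity of \cite{Li16}.

\begin{lemma}\label{poh}
We have $m^{n+1}\le(n+1)\,\e\int_\BB F(-u)\,dV$.
\end{lemma}

\begin{proof}
Let $\rho=|z|^2-1$ and $\xi=\frac12\sum(z_i\p_i+\bar z_i\p_{\bar i})$. Let $dA=d^c\rho\wedge(dd^c\rho)^{n-1}$, a probability measure on $\p\BB$.

First let $u$ be any smooth function vanishing on $\p\BB$, and put $\kappa=\xi u$ and $\Theta=(dd^cu)^{n-1}$. Along $\p\BB$ we have $d^cu=\kappa\,d^c\rho$, hence $d^cu\wedge\Theta=\kappa^ndA$. By Stokes' theorem,
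\[
\int_\BB(dd^cu)^n=\int_{\p\BB}\kappa^ndA,\qquad\int_\BB(\kappa\,dd^cu-u\,dd^c\kappa)\wedge\Theta=\int_{\p\BB}\kappa^{n+1}dA .
\]
The Lie derivative of $u(dd^cu)^n$ along $\xi$ is $\kappa(dd^cu)^n+nu\,dd^c\kappa\wedge\Theta$. Its integral is zero, since $u=0$ on $\p\BB$. Therefore
\[
\frac{n+1}n\int_\BB\kappa\,(dd^cu)^n=\int_{\p\BB}\kappa^{n+1}dA .
\]
This formula and the one for the mass extend to $u\in\cP$ by approximation in $W^{2,p}$.

For our solution, $\kappa\ge0$ on $\p\BB$, so the right-hand side is at least $m^{n+1}$ by H\"older's inequality. Since $\operatorname{div}\xi=n$ and $F(0)=0$,
\[
\int_\BB\kappa\,(dd^cu)^n=-\e\int_\BB\xi\big(F(-u)\big)\,dV=n\e\int_\BB F(-u)\,dV .\qedhere
\]
\end{proof}

\begin{lemma}\label{pointwise}
There is a constant $C=C(n)$ such that, for all $m,s>0$ and $t=s/m$,
\[
(n+1)F(s)-\frac m{1+m}F'(s)\le C\,\frac{m^{n+2}}{1+m}\cdot\frac{e^{nt}}{(1+t)^{n+1}} .
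\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is positive, and it then suffices to bound $F(s)$. Positivity gives $qs^{1/n}-b<F'/F<(n+1)(1+\frac1m)$, which implies
\[
s^{1/n}<b-1+\frac nm,\qquad\text{and so}\qquad F(s)\le s^Ne^{-s}e^{nt}.
\]
There are three cases.
\begin{itemize}
\item If $m\ge1$, then $s$ and $F(s)$ are bounded, while $\frac{m^{n+2}}{1+m}\cdot\frac{e^{nt}}{(1+t)^{n+1}}$ has a positive lower bound.
\item If $m<1$ and $s^{1/n}\le\frac n{2m}$, then $F(s)\le s^Ne^{s^q}\le m^Nt^Ne^{nt/2}$. This suffices because $N\ge n+2$.
\item If $m<1$ and $s^{1/n}>\frac n{2m}$, then $\frac1m\le2s^{1/n}$. So $m^{-n-2}(1+t)^{n+1}s^Ne^{-s}$ is bounded, and we use $F(s)\le s^Ne^{-s}e^{nt}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $t=-u/m$. By \eqref{vol},
\[
\int_\BB\frac{e^{nt}}{(1+t)^{n+1}}\,dV\le1+nC_n\int_0^\infty\frac{dy}{(1+y)^2}=1+nC_n .
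\]
Lemmas~\ref{poh} and~\ref{pointwise} now give
\[
\frac{m^{n+2}}{1+m}=m^{n+1}-\frac m{1+m}\,m^n\le\e\int_\BB\Big[(n+1)F(-u)-\frac m{1+m}F'(-u)\Big]dV\le C\e\,\frac{m^{n+2}}{1+m},
\]
where $C$ depends only on $n$. This is impossible when $\e<1/C$.
\end{proof}

\begin{thebibliography}{ACKPZ09}

\bibitem[AK20]{AK20} F. Abedin and J. Kitagawa, \emph{Inverse iteration for the Monge--Amp\`ere eigenvalue problem}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[ACKPZ09]{ACKPZ09} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Pham and A. Zeriahi, \emph{Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}, Adv. Math. \textbf{222} (2009); arXiv:0804.3954.

\bibitem[AR73]{AR73} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973).

\bibitem[BZ23]{BZ23} P. Badiane and A. Zeriahi, \emph{The eigenvalue problem for the complex Monge--Amp\`ere operator}, J. Geom. Anal. \textbf{33} (2023).

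\bibitem[BL04]{BL04} T. Bartsch and Z. Liu, \emph{On a superlinear elliptic $p$-Laplacian equation}, J. Differential Equations \textbf{198} (2004).

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976).

\bibitem[BB22]{BB22} R. J. Berman and B. Berndtsson, \emph{Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022).

\bibitem[CKNS85]{CKNS85} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem[Cat88]{Cat88} D. Catlin, \emph{A Newlander--Nirenberg theorem for manifolds with boundary}, Michigan Math. J. \textbf{35} (1988).

\bibitem[CW01]{CW01} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001).

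\bibitem[CLM26]{CLM26} J. Chu, Y. Liu and N. McCleerey, \emph{The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds}, arXiv:2402.03098.

\bibitem[CLMZ26]{CLMZ26} J. Chu, Y. Liu, N. McCleerey and W. Zhang, \emph{Some variational problems for the complex Monge--Amp\`ere operator}, arXiv:2604.13421, version of April 2026.

\bibitem[dFR95]{dFR95} D. G. de Figueiredo and B. Ruf, \emph{Existence and non-existence of radial solutions for elliptic equations with critical exponential growth in $\mathbb R^2$}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem[DNGL21]{DNGL21} E. Di Nezza, V. Guedj and C. H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[DZZ11]{DZZ11} S. Dinew, X. Zhang and X. Zhang, \emph{The $C^{2,\alpha}$ estimate of complex Monge--Amp\`ere equation}, Indiana Univ. Math. J. \textbf{60} (2011).

\bibitem[GL10]{GL10} B. Guan and Q. Li, \emph{Complex Monge--Amp\`ere equations and totally real submanifolds}, Adv. Math. \textbf{225} (2010).

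\bibitem[GGZ23]{GGZ23} V. Guedj, H. Guenancia and A. Zeriahi, \emph{Continuity of singular K\"ahler--Einstein potentials}, Int. Math. Res. Not. (2023); numbering as in arXiv:2012.02018.

\bibitem[GPT23]{GPT23} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations}, Ann. of Math. \textbf{198} (2023).

\bibitem[Heu86]{Heu86} D. Heunemann, \emph{Extension of the complex structure from Stein manifolds with strictly pseudoconvex boundary}, Math. Nachr. \textbf{128} (1986).

\bibitem[HN05]{HN05} C. D. Hill and M. Nacinovich, \emph{Stein fillability and the realization of contact manifolds}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[Kol98]{Kol98} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998).

\bibitem[Li16]{Li16} C. Li, \emph{A Pohozaev identity and critical exponents of some complex Hessian equations}, J. Partial Differ. Equ. \textbf{29} (2016); arXiv:1309.5623.

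\bibitem[Lio85]{Lio85} P.-L. Lions, \emph{Two remarks on Monge--Amp\`ere equations}, Ann. Mat. Pura Appl. \textbf{142} (1985).

\bibitem[LS01]{LS01} Z. Liu and J. Sun, \emph{Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations \textbf{172} (2001).

\bibitem[Moa17]{Moa17} A. Moameni, \emph{A variational principle for problems with a hint of convexity}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017); arXiv:1705.08348.

\end{thebibliography}

\end{document}
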